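\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\begin{document}
\begin{frontmatter}
\title{Exact Complexity of the Minority Game with Real History}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lempel-Ziv complexity of the Minority Game (MG) with real history is
calculated throughout the asymmetric phase. The distribution of history
frequencies, previously fitted or approximated, is given by a closed recursive
equation. We prove that its solution is stable and is realized by
asymptotically stationary mixed states of the game with rare restarts. The
complexity of these states leaves its maximal value as
$1-0.893\,(\alpha/\alpha_c-1)^2$ and tends to $1/(2\ln2)$ for large $\alpha$.
Their volatility is strictly lower than with invented history.
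\vskip 12pt
\noindent PACS: 02.50.Le, 05.40.-a, 87.23.Ge, 89.70.+c
\end{abstract}

\begin{keyword}
Lempel-Ziv complexity; Minority Game; Real history; Phase transition
\end{keyword}
\end{frontmatter}

\section*{Introduction}

The Minority Game is a standard model of a market whose participants react to
a record that they themselves produce. Rajkovi\'c and Mihailovi\'c \cite{RM}
measured the Lempel-Ziv complexity of this record in simulations. They found
that it peaks at the phase transition, provided that the players use the real
history. Our aim is to calculate this complexity. The obstacle is that the
frequencies of the histories and the behavior of the players determine each
other, and we solve this self-consistency problem in the asymmetric phase. We
first recall the complexity measure and define the game. We then state the
solution, compare it with earlier theories and prove it. Finally we derive its
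consequences for the phase transition, the entropy and the volatility.

\section{The Lempel-Ziv Measure and the Entropy Rate}

A binary string is cut from left to right into phrases, each being the
shortest block that cannot be copied from an earlier starting point
\cite{LZ}. Let $c(n)$ count the phrases in the first $n$ digits. For a
stationary ergodic source, $c(n)\log_2n/n$ converges almost surely to the
entropy rate \cite{Ziv,OW}. Now consider a string made of independent,
identically distributed blocks of length $L$. A uniform random shift makes it
stationary and ergodic, and this shift is zero with positive probability.
Hence, almost surely,
\begin{equation}
C:=\lim_{n\to\infty}\frac{c(n)\log_2n}{n}
=\frac{\text{entropy of one block}}{L}. \label{LZ}
\end{equation}
We write $h(p)=-p\log_2p-(1-p)\log_2(1-p)$.

\section{Minority Game with Real History}

Fix $\alpha>0$, put $P=2^m$, and let $N$ be an odd integer nearest to
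$P/\alpha$. A history $\mu=(\mu_1,\dots,\mu_m)$ lists the last $m$ outcomes,
$\mu_m$ being the latest. Each of the $N$ players has two strategies
$a^\mu_{i,\pm}$, whose entries are independent fair signs \cite{CZ}. The
actions add up to $A$, and the outcome $-\operatorname{sign}A$ is appended to
the history.

A completely deterministic game has entropy rate zero \cite{SA}, so we use the
mixed states of the thermal MG \cite{TMG}. In the state $x\in[-1,1]^N$, player
$i$ follows strategy $\pm$ with probability $(1\pm x_i)/2$, independently in
each round. Given $\mu$, the variable $\sqrt{2/N}A$ has mean and variance
\[
b_\mu(x)=\Omega_\mu+(Gx)_\mu,\qquad V_\mu=\sum_iG_{\mu i}^2(1-x_i^2),
\]
where $G_{\mu i}=(a^\mu_{i,+}-a^\mu_{i,-})/\sqrt{2N}$ and
$\Omega_\mu=\sum_i(a^\mu_{i,+}+a^\mu_{i,-})/\sqrt{2N}$. The history is a
Markov chain on the de Bruijn graph. Its transition matrix $W$ appends $+1$
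with probability $p_\mu=\mathrm{Prob}\{A<0\mid\mu\}$.

We regularize the chain by restarting it from a uniform random history every
$L$ rounds. Only a fraction $m/L$ of the rounds then involves any invented
digit, and $L$ may be a power of $N$. The history frequencies, multiplied by
$P$, are
\[
\rho(x)=\frac1L\sum_{j=0}^{L-1}\one W^j .
\]
Let $\langle\cdot\rangle$ be the average over the components of a vector,
$\|f\|_q=\langle|f|^q\rangle^{1/q}$, and let $|\cdot|$ applied to a whole
vector be its Euclidean norm. The opening history carries $m$ bits, so
(\ref{LZ}) and the chain rule for entropy give
\begin{equation}
0\le C(x)-\langle\rho(x)h(p)\rangle\le m/L. \label{Cx}
\end{equation}

Put $H_\rho(x)=\frac12\langle\rho\,b(x)^2\rangle$. The predictability per
player is $H(x)=H_{\rho(x)}(x)$, and the volatility is
$\sigma^2(x)/N=H(x)+\frac12\langle\rho(x)V\rangle$. With payoffs
$-a^\mu_{i,\pm}A$, the score difference of player $i$ has mean increment
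$-N\partial_iH_\rho(x)$, evaluated at $\rho=\rho(x)$. Since $H_\rho$ is convex,
all players use only their best-scoring strategies exactly when
\[
\Delta(x):=H_{\rho(x)}(x)-\min_{x'\in[-1,1]^N}H_{\rho(x)}(x')
\]
vanishes. This is the usual stationarity condition for slow learning
\cite{CMZ,CM,MC}.

\section{Complexity in the Asymmetric Phase}

\subsection{Real history, frequencies and complexity}

Cavagna \cite{Cav} proposed replacing the real history by an invented one,
that is, setting $\rho\equiv1$. That model was solved by the replica method
in \cite{CMZ}. Challet and Marsili \cite{CM} extended the calculation to a
prescribed distribution of $\rho$. They reported that they could not derive
this distribution, and used a Gamma law suggested by simulations, with a single
effective bias for all histories. Coolen \cite{Coolen} obtained exact dynamical
equations that still contain the non-Markovian process of the bids, and
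extracted the first terms of an expansion for the frequency distribution (see
also \cite{CS}). The complexity curves of \cite{RM} are numerical. We know of
no earlier exact expression for the frequency distribution or the complexity
at finite $\alpha$ in the asymmetric phase.

Let $Z$ be standard normal, with density $\varphi$ and distribution function
$\Phi$, and put $\psi=2\Phi-1$. Let $\eta$ be the projection onto $[-1,1]$. For
parameters $\chi,\zeta>0$ define
\[
Q=\E\,\eta(Z/\zeta)^2,\qquad \kappa^2=\frac{1+Q}{1-Q},\qquad F=\zeta^2(1+Q).
\]
Our equation for the law of the frequencies is
\begin{equation}
\rho\overset{d}{=}\rho_1\Phi\Big(\frac{\kappa Z_1}{1+\chi\rho_1}\Big)
+\rho_2\Phi\Big(\frac{\kappa Z_2}{1+\chi\rho_2}\Big),\qquad
\rho\ge0,\quad\E\rho=1. \label{RDE}
\end{equation}
Here $\rho_1,\rho_2$ are copies of $\rho$, $Z_1,Z_2$ are copies of $Z$, and all
four are independent. With $r=\chi\rho/(1+\chi\rho)$, the parameters must
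satisfy
\begin{equation}
\alpha\,\E r=\psi(\zeta),\qquad F\,\E r^2=\alpha(\E r)^2. \label{SC}
\end{equation}
Let $\zeta_c=0.4363\ldots$ be the zero of
$D(\zeta)=\zeta(2-\psi(\zeta))-2\varphi(\zeta)$. Then
$\alpha_c=\psi(\zeta_c)\approx0.3374$ is the known critical point.

\head{Theorem 1.}{\itshape
(a) Equation (\ref{RDE}) has exactly one solution with finite variance.
Equations (\ref{SC}) have a solution $(\chi,\zeta)$ if and only if
$\alpha>\alpha_c$.

(b) Fix $\alpha>\alpha_c$ and any such solution. There are $c>0$ and states
$x$, computed explicitly from the strategies, with the following properties as
$m\to\infty$ with $e^{\sqrt m}\le L\le N^c$. With probability tending to one,
\[
\Delta(x)\le\exp(-c\,m^{1/5}).
\]
In probability, the empirical laws of the $\rho_\mu(x)$ and of the $x_i$
converge to the laws of $\rho$ and of $\eta(Z/\zeta)$, and, with $Z$ independent
of $\rho$,
\begin{gather}
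C(x)\to\mathcal C=\E\Big[\rho\,h\Big(\Phi\Big(\frac{\kappa Z}{1+\chi\rho}\Big)\Big)\Big],
\label{main}\\
H(x)\to\mathcal H=\frac{1+Q}{2}\,\E\frac{\rho}{(1+\chi\rho)^2},\qquad
\frac{\sigma^2(x)}{N}\to\mathcal H+\frac{1-Q}{2}. \label{vol}
\end{gather}}

For a prescribed law of $\rho$, equations (\ref{SC}) and (\ref{vol}) are those
of \cite{CM}. What is new is the closure (\ref{RDE}), the formula (\ref{main}),
and the proof that the resulting solution is stable and is realized in the
game.

The closure has a simple heuristic meaning. At a history that never occurred,
the mean bid would be $\sqrt{1+Q}\,Z_\mu$. The players reduce it by the factor
$1+\chi\rho_\mu$, so frequent histories are less biased than rare ones. The
frequency $\rho_\mu$ is itself supplied by the tree of ancestors of $\mu$, and is
therefore independent of $Z_\mu$.

The theorem constructs states whose stationarity defect is smaller than every
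power of $1/m$. It does not assert that they are the only such states, that
(\ref{SC}) has only one solution, or that the score dynamics converges to
them.

\subsection{The equation for the frequencies}\label{sec:rde}

We prove part (a) by the contraction method for distributional equations
\cite{AB}. Put $y=\chi\rho$, $s=1-r=1/(1+y)$ and $\bar r=\E r$. Each term of
(\ref{RDE}), multiplied by $\chi$, has the form $T(y,z)=y\Phi(u)$ with
$u=\kappa sz$. Its derivatives are
\begin{equation}
d:=\partial_yT=\Phi(u)-ru\varphi(u),\qquad \partial_zT=\kappa r\varphi(u).
\label{der}
\end{equation}
The number $d$ lies between $1/2$ and $\Phi(u)$, and $d-1/2$ is odd in $z$.
Therefore
\[
\E_Z\,d=\tfrac12,\qquad 2\E_Z\,d^2\le\gamma:=2\E\Phi(\kappa Z)^2
=1-\frac1\pi\arccos\frac{\kappa^2}{1+\kappa^2}<1 .
\]
The same holds for difference quotients of $T$ in $y$. If $\E y=\E y'$, one step
of the recursion turns $y-y'$ into a sum of two independent centered terms.
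It thus multiplies $\E(y-y')^2$ by at most $\gamma$, which proves uniqueness.

Let $y_j$ be the value at the root of a binary tree of depth $j$ whose leaves
carry the value $\chi$. By the same contraction, $y_j/\chi$ converges in $L^2$ at
a geometric rate to a solution $\rho$. The convergence is locally uniform in
$\kappa$ and $\chi\ge0$, so $\rho$ is continuous in these parameters. Since
$d>0$, $y$ increases with $\chi$.

We need two estimates. Put $k=2\kappa^2/\pi$ and write $2T=y+y\psi(u)$. The last
term is odd in $z$ and bounded by $\sqrt k|z|$. Induction on $j$ gives
\begin{equation}
\E e^{t(y_j-\chi)}\le e^{kt^2/2}\qquad(t\in\mathbb R), \label{subg}
\end{equation}
and the same holds for $y$. The same decomposition gives
$\Var y=\E[y^2\psi(u)^2]>0$. P\'olya's inequality \cite{Polya},
\begin{equation}
\psi(t)^2\le1-e^{-2t^2/\pi}, \label{polya}
\end{equation}
implies $\E_Z\psi(u)^2\le1-(1+2ks^2)^{-1/2}\le k/(k+(1+y)^2)$. Hence
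\begin{equation}
\Var y\le\theta\chi,\qquad
\theta:=\max_{y\ge0}\frac{ky}{k+(1+y)^2}=\frac{\sqrt{1+k}-1}{2}. \label{var}
\end{equation}
Let $\E^*$ be the expectation weighted by $y/\chi$, so that
$\E^*y\le\chi+\theta$. Put $R=\E r^2/\bar r$. Jensen's inequality and the
negative correlation of $r$ and $s$ give
\begin{equation}
\bar r=\chi\E^*s\ge\frac{\chi}{1+\chi+\theta},\qquad
R=\frac{\E^*rs}{\E^*s}\le\E^*r\le\frac{\E^*y}{1+\E^*y}. \label{jensen}
\end{equation}

Differentiation and direct integration give
\begin{equation}
F-\psi=\zeta D,\qquad D'=2-\psi,\qquad F'=2\zeta(2-\psi). \label{FD}
\end{equation}
Given the first equation of (\ref{SC}), the second says that $R=\psi/F$. Since
$R<1$, a solution has $\zeta>\zeta_c$, and so $\alpha>\psi(\zeta)>\alpha_c$.

Conversely, let $\alpha>\alpha_c=F(\zeta_c)$, and define $\zeta_0>\zeta_c$ by
$F(\zeta_0)=\alpha$. On $[\zeta_c,\zeta_0]$ we have $\psi<\alpha$. As $\bar r$
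increases strictly from $0$ to $1$ with $\chi$, the first equation defines a
continuous function $\chi(\zeta)$. At $\zeta_c$ we have $R<1=\psi/F$, while at
$\zeta_0$ we have $R>\bar r=\psi/F$. A solution lies in between, which proves
(a). Every solution has $\zeta<\zeta_0$, because $\E r^2>\bar r^2$.

\subsection{Stability}

The next inequality plays the role of the de Almeida-Thouless condition
\cite{AT}. With invented history its left side is zero. Here it measures the
feedback through the frequencies. Write $r_j=y_j/(1+y_j)$, and let $\nabla$ be
the gradient with respect to all the Gaussian variables of the tree.

\head{Lemma 1.}{\itshape At every solution of (\ref{SC}),
$\ \limsup_{j\to\infty}\E|\nabla r_j|^2<\E\,rs$.}

\head{Proof.}\emph{Step 1: the range of $\kappa$.} We have
$\psi(\zeta)=\sqrt{2/\pi}\,\zeta\int_0^1e^{-\zeta^2w^2/2}dw$, and $1-Q$ is the same
expression with an extra factor $1-w^2$ in the integrand. By Jensen's
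inequality,
\[
\psi\ge\sqrt{2/\pi}\,\zeta e^{-\zeta^2/6},\qquad
1-Q\ge\tfrac23\sqrt{2/\pi}\,\zeta e^{-\zeta^2/10}.
\]
Since $\kappa$ decreases with $\zeta$, the second bound at $\zeta=1.3$ gives
$\kappa^2<2.5$ for all $\zeta\ge1.3$. For $0.4\le\zeta\le1.3$,
\[
\frac{R}{\kappa^2}=\frac{\psi\,(1-Q)}{\zeta^2(1+Q)^2}
\ge\frac4{3\pi}\big(2e^{2\zeta^2/15}-0.53\,\zeta\big)^{-2}>\frac18,
\]
because the bracket is convex and is less than $1.84$ at both endpoints. Thus
either $\kappa^2<2.5$ or $\kappa^2<8R$. In both cases $\kappa^2<8$ and
$1-\gamma>0.15$.

\emph{Step 2: one edge of the tree.} By (\ref{der}) and $r^2=yrs$,
\begin{equation}
|\nabla T|^2-\frac{\kappa^2}3T
=d^2\Big(|\nabla y|^2-\frac{\kappa^2}3y\Big)+\frac{\kappa^2}3\,y\,\Theta,
\label{edge}
\end{equation}
where $\Theta=d^2-\Phi(u)+3rs\,\varphi(u)^2$. We show that the positive part of
$\Theta$ has a very small mean. By (\ref{polya}),
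\[
\Phi(t)\Phi(-t)/\varphi(t)^2\ge I(t):=\tfrac\pi2\,e^{(1-2/\pi)t^2}.
\]
For $u\ge0$ we have $d\le\Phi(u)$ and $3rs<\pi/2$, so $\Theta<0$.

Now let $u=-t<0$ and $M(t)=\Phi(-t)/\varphi(t)$. The function
$tM(t)=1-\int_0^\infty we^{-tw-w^2/2}dw$ is concave. Its tangent at $t=1$, where
$M\approx0.65568$, gives $2tM\le0.69+0.63t$. Expanding $d^2$, we obtain
\[
\Theta/\varphi(t)^2\le B(r,t):=r(3.69+0.63t)-r^2(3-t^2)-I(t).
\]
For $t\le0.9$, maximizing over $r$ gives $B\le f-I$ with
\[
f(t)=\frac{(3.69+0.63t)^2}{4(3-t^2)}.
\]
The function $f$ is increasing and convex, with $f(0.55)<1.52<\pi/2$ and
$f(0.9)<2.07$. The convex function $I$ lies above its tangent at $0.9$. This
tangent has slope $1.3790\ldots$, and it exceeds $1.62$ at $0.55$ and $2.10$ at
$0.9$. Hence $B\le0$ for $t\le0.9$.

For $t\ge0.9$ we have $I''>2$, so $B$ is concave in $t$, and
\[
B\le\lambda\,(t-0.9),\qquad\lambda=0.63r+1.8r^2-1.379 .
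\]
Convexity in $r$ gives $\lambda_+\le1.06(1-s/0.285)_+$, so that
$s^2\lambda_+\le0.0128$. Put $v=\kappa s$ and use $t^2\ge0.81+1.8(t-0.9)$ in the
Gaussian integral. This gives
\[
\E\big[\varphi(vZ)^2(vZ-0.9)_+\big]
\le\frac{e^{-0.81}}{0.81(2\pi)^{3/2}}\,
\frac{v^3e^{-0.405/v^2}}{(1+2v^2)^2}\le0.0073\,v^4,
\]
where we used $v/(1+2v^2)^2<0.23$ and $e^{-w}\le1/(ew)$. Altogether,
$\E_Z\Theta_+\le9.35\cdot10^{-5}\kappa^4s^2$.

\emph{Step 3: summing over the tree.} Put
$X_j=(|\nabla y_j|^2-\kappa^2y_j/3)_+$. The two branches at the root involve
disjoint variables, so their squared gradients add. By (\ref{edge}),
$\E X_{j+1}\le\gamma\,\E X_j+\frac23\kappa^2\E[y_j\Theta_+]$. Using
$\nabla r=s^2\nabla y$, $ys=r$ and $1-\gamma>0.15$, we find
\begin{equation}
\limsup_j\E|\nabla r_j|^2\le\frac{\kappa^2}3\,\E\,rs^3
+\frac{\kappa^6}{2400}\,\E\,rs. \label{grad}
\end{equation}
This proves the lemma when $\kappa^2<2.5$.

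\emph{Step 4: the case $\kappa^2<8R$.} By (\ref{jensen}) we have
$\bar r\ge\chi\,\E s/(1+\theta)$ and $(1-R)\chi\ge R-\theta(1-R)$. Hence
\[
\E\,rs=(1-R)\bar r\ge R'\,\E s,\qquad R':=R-\frac{\theta}{1+\theta}.
\]
Put $a=\min(R',1/2)$. For $0\le r\le1$,
\[
rs^2\le(1-a)^2r-2a(1-a)(r-a),
\]
since the right side minus the left side is $(r-a)^2(2-2a-r)$. If $a>0$,
multiplying by $s$ and averaging gives $\E\,rs^3\le(1-a)^2\E\,rs$. If $a\le0$,
that bound is trivial.

By (\ref{var}), $\theta/(1+\theta)$ is concave in $k$. Its tangent at $k=3$ is
$1/6+k/18$, so $1-R'\le7/6-0.0896\,\kappa^2$. The right side of (\ref{grad}),
divided by $\E\,rs$, is therefore at most
\[
\frac{\kappa^2}{3}\max\Big\{\frac76-0.0896\,\kappa^2,\ \frac12\Big\}^2
+\frac{\kappa^6}{2400}.
\]
This is at most $0.876+0.102$ for $\kappa^2\le6.25$, and at most $0.767+0.214$
for $6.25\le\kappa^2\le8$. Both sums are less than one. \hfill$\square$

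\subsection{Construction of the states}

We use a message-passing iteration and the conditioning method of Bolthausen
\cite{Bolt,BM}. Versions for non-separable functions are in
\cite{BMN,Reeves}, and related universality results are in \cite{CL,LWF}. We
need a rate for binary strategies and a growing number of steps, so we give
the argument.

Put $\ell=\lfloor m^{1/5}\rfloor$. We call a quantity \emph{small} if it is
$O(e^{-c\ell})$ for some $c>0$. Bounds on random quantities are meant with
probability tending to one. We use the standard fact that a $P\times N$ matrix
with independent, centered, sub-Gaussian entries of scale $N^{-1/2}$ has norm
$O(1)$, with Gaussian tails.

For $z\in\mathbb R^P$, define $y(z)$ by starting from $y\equiv\chi$ and applying
$\ell$ times the rule
\[
y_\mu\leftarrow\sum_{\nu\to\mu}T(y_\nu,-\mu_mz_\nu),
\]
where $\nu$ runs over the two predecessors of $\mu$. Define $r(z)$ and $s(z)$
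from $y(z)$ as before. A history and its ancestors up to depth $j$ are all
distinct, unless its oldest $m-j$ digits have a period at most $j$. There are at
most $2^{2j+1}$ such exceptions. We only use $j\le m/20+\ell+2$, so the
exceptions contribute $O(N^{-1/2})$ to the averages below and will be ignored.
At every other history, $y_\mu(z)$ has the law of $y_\ell$ when $z$ is standard
Gaussian.

Let $\tilde\eta$ be $\eta$ convolved with a smooth even probability density of
width $e^{-\ell}$. Let $\tau$ be a smooth odd cutoff with $\tau(z)=z$ for
$|z|\le\ell$, $|\tau|\le\ell+1$, $0\le\tau'\le1$ and uniformly bounded higher
derivatives. With $z$ standard Gaussian in the expectations, set
\begin{gather*}
\tilde Q=\E\,\tilde\eta(Z/\zeta)^2,\qquad \omega=(1+\tilde Q)^{1/2},\qquad
g_\mu(z)=-g_0\,r_\mu(z)\tau(z_\mu),\\
\beta=\E\,\tilde\eta'(Z/\zeta),\qquad
\delta=\frac{\E\operatorname{div}g(z)}{N\omega}.
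\end{gather*}
The constant $g_0>0$ is fixed by $\E|g(z)|^2=N/\zeta^2$. By (\ref{SC}), up to
small errors,
\begin{equation}
\tilde Q=Q,\qquad\beta=\alpha\bar r,\qquad g_0=\omega/\beta,\qquad\delta=-1.
\label{const}
\end{equation}
Starting from $x^0=\tilde Q^{1/2}\one$ and $g^{-1}=0$, iterate
\begin{equation}
\begin{aligned}
w^t&=Gx^t-\beta g^{t-1},& z^t&=(\Omega+w^t)/\omega,& g^t&=g(z^t),\\
U^t&=G^{\mathsf T}g^t-\delta x^t,& x^{t+1}&=\tilde\eta(U^t).
\end{aligned} \label{AMP}
\end{equation}
The state in Theorem 1 is $x=x^\ell$.

We compare (\ref{AMP}) with a Gaussian process, marked by hats. Write
$(f,f')=N^{-1}\sum_if_if'_i$ in both dimensions. Let $\hat\Omega$, $(\hat w^t)$
and $(\hat U^t)$ be independent centered Gaussian families, with independent and
identically distributed components. Their covariances are defined recursively by
\[
\E\hat\Omega_\mu^2=1,\qquad
\E\,\hat w^j_\mu\hat w^t_\mu=\E(\hat x^j,\hat x^t),\qquad
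\E\,\hat U^j_i\hat U^t_i=\E(\hat g^j,\hat g^t).
\]
Here $\hat x^0=x^0$, and $\hat z^t,\hat g^t,\hat x^{t+1}$ are formed as in
(\ref{AMP}). By our normalization, the components of $\hat z^t$ have variance $1$
and those of $\hat U^t$ have variance $\zeta^{-2}$, for every $t$.

\head{Lemma 2.}{\itshape The norms $\|\hat g^\ell-\hat g^{\ell-1}\|_2$ and
$\|\hat U^\ell-\hat U^{\ell-1}\|_2$ are small. The two covariance matrices, indexed
by $0\le j,t\le\ell$, have all eigenvalues at least $e^{-O(\ell)}$.}

\head{Proof.}Let $z,z'$ be standard Gaussian vectors with componentwise
correlation $q\in[0,1]$. The Hermite expansion shows that $\E f(z)f(z')$ is a
power series in $q$ with nonnegative coefficients, and that
\begin{equation}
(1-q)|\E\nabla f|^2\le\E f^2-\E f(z)f(z')\le(1-q)\,\E|\nabla f|^2. \label{herm}
\end{equation}
Since $\tilde\eta$ is odd, $\E(\hat x^0,\hat x^t)=0$ for $t>0$. By induction,
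$q_j:=\E(\hat x^j,\hat x^t)$ is nonnegative and is the same for all $t>j$. The
correlation of $\hat z^j$ and $\hat z^t$ is $(1+q_j)/\omega^2$.

Apply (\ref{herm}) first to the $g_\mu$ and then to $\tilde\eta$. We have
$\E|\nabla g_\mu|^2\le g_0^2(\E r_\ell^2+\E|\nabla r_\ell|^2)$ and
$\E\tilde\eta'^2\le\beta$. With (\ref{const}), this gives
\[
c\le\frac{\tilde Q-q_{j+1}}{\tilde Q-q_j}
\le\frac{\E r^2+\E|\nabla r_\ell|^2}{\bar r}+o(1)
\]
for some $c>0$. By Lemma 1 the right side stays below a constant less than one.
The corresponding gap $\zeta^{-2}-\E(\hat g^j,\hat g^t)$ is within constant
factors of $\tilde Q-q_j$, again by (\ref{herm}). This proves the first claim.

The covariance matrix of $\hat w$ is
$(q_{\min(j,t)})+\operatorname{diag}(\tilde Q-q_j)$. The first summand is
positive semidefinite because $q_j$ increases, and the second is at least
$\tilde Qc^{\ell}$. The same argument applies to $\hat U$. \hfill$\square$

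\head{Lemma 3.}{\itshape The two processes can be coupled so that
\[
\|z^t-\hat z^t\|_2+\|U^t-\hat U^t\|_2\le N^{-1/9}\qquad(t\le\ell).
\]
Moreover, $\max_\mu|b_\mu(x)|\le e^{O(\ell^2)}$.}

\head{Proof.}The partial derivatives of $T$ of orders one to four are bounded
on $y\ge0$. Each $g_\mu$ involves at most $2^{\ell+1}$ variables, and each variable
enters at most $2^{\ell+1}$ components. Hence some $K=e^{O(\ell)}$ bounds the
components of $g$ and $\tilde\eta$, the Euclidean operator norms of their first
four derivatives, and the inverses of the two covariance matrices. Note that
$K^{O(\ell)}=N^{o(1)}$.

\emph{Gaussian strategies.} Suppose first that the $a^\mu_{i,\pm}$ are standard
Gaussian. Then $\Omega$ is independent of $G$, and we take $\hat\Omega=\Omega$.
Each scalar product of hatted vectors is an average of terms that depend on
only $e^{O(\ell)}$ of the others. By Chebyshev's inequality, all these products
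are within $N^{-1/3}$ of their means. Gaussian integration by parts gives
\begin{equation}
\E(\hat U^j,\hat x^t)=\beta\,\E(\hat g^j,\hat g^{t-1}),\qquad
\E(\hat w^j,\hat g^t)=\delta\,\E(\hat x^j,\hat x^t). \label{stein}
\end{equation}
Suppose the coupling has been built up to $x^t$. Write
$x^t=\sum_{j<t}c_jx^j+x_\perp$, with $x_\perp$ orthogonal to the earlier $x^j$.
Let $\Pi$ project onto the span of the $g^j$, $j<t$. Conditionally on the past,
\[
Gx_\perp=\Pi Gx_\perp+(x_\perp,x_\perp)^{1/2}(\xi-\Pi\xi),
\]
where $\xi$ is a fresh standard Gaussian vector. The term $\Pi\xi$ satisfies
$\|\Pi\xi\|_2\le N^{-1/3}$. The first term is determined by the products
$(g^j,Gx_\perp)=(U^j,x_\perp)$. By (\ref{stein}) and inversion of the Gram
matrix,
\[
\Pi Gx_\perp\simeq\beta\Big(g^{t-1}-\sum_{j<t}c_jg^{j-1}\Big).
\]
Here $\simeq$ allows an error in $\|\cdot\|_2$ of $K^{O(1)}$ times the sum of
$N^{-1/3}$ and the previous coupling error. Substituting
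$Gx^j=w^j+\beta g^{j-1}$, all terms containing $\beta$ cancel:
\[
w^t\simeq\sum_{j<t}c_jw^j+(x_\perp,x_\perp)^{1/2}\xi .
\]
Define $\hat w^t$ by this formula, using the $\hat w^j$ and the deterministic
coefficients computed from $\E(\hat x^i,\hat x^j)$. It has the required law, and
$w^t\simeq\hat w^t$. The step for $U^t$ is the same, with $G^{\mathsf T}$ in place
of $G$ and the second identity of (\ref{stein}). The final error is
$K^{O(\ell)}N^{-1/3}$.

\emph{Binary strategies.} We use Lindeberg replacement \cite{Chat}. Let $\Psi$
be any function of $(z^t,U^t)_{t\le\ell}$ with Euclidean Lipschitz constant
$N^{-1/2}$. Smooth it by adding Gaussian noise of standard deviation
$\epsilon=N^{-1/8}$ to each coordinate. This changes $\Psi$ by
$O(\epsilon\sqrt\ell)$, and makes its derivatives of orders one to four
$O(\epsilon^{-3}N^{-1/2})$ in operator norm.

Differentiate (\ref{AMP}) with respect to one scaled entry
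$a^\mu_{i,\pm}/\sqrt{2N}$. Differentiating $G$ itself picks out a single
component of a vector, and the components of $x^t$ and $g^t$ are at most $K$. By
the chain rule, the first four derivatives of the iterates therefore have
Euclidean norm at most $(K(1+\|G\|))^{O(\ell)}$.

Now replace the $2NP$ entries by Gaussian ones, one at a time. The first three
moments agree, so by Taylor's formula each replacement changes the smoothed
expectation by at most $N^{-2}\epsilon^{-3}N^{-1/2+o(1)}$. The total change in
$\E\Psi$ is at most $N^{-1/8+o(1)}$, uniformly in $\Psi$. Kantorovich duality gives
a coupling of the binary and Gaussian iterations with this expected distance.
Combine it with the previous coupling and apply Markov's inequality.

\emph{The largest bid.} Run (\ref{AMP}) again with $\Omega_\mu$ and row $\mu$ of
$G$ set to zero. The resulting states $\check x^t$ are independent of the
strategy entries at $\mu$. Hoeffding's inequality gives
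$|b_\mu(\check x^t)|\le m$, simultaneously for all $\mu$ and $t$. Restoring the
row thus adds a term of Euclidean norm $O(m+K)$ at each step, so
$|x-\check x^\ell|\le K^{O(\ell)}$. The rows of $G$ have norm at most $\sqrt2$,
which proves the last claim. \hfill$\square$

\subsection{Frequencies and stationarity of the constructed states}

We now prove Theorem 1(b). Put $z=\hat z^\ell$ and, componentwise,
\begin{gather*}
\rho^*=y(z)/\chi,\qquad b^*=\sqrt{1+Q}\,s(z)z,\qquad p^*=\Phi(-\kappa s(z)z),\\
\hat b=\omega z+\beta\hat g^{\ell-1},\qquad
\hat p=\Phi\big(-\hat b/(1-\tilde Q)^{1/2}\big).
\end{gather*}
By Lemma 2 and (\ref{const}), $\|\hat b-b^*\|_2$ and $\|\hat p-p^*\|_2$ are small.
By Lemma 3, $\|b(x)-\hat b\|_2\le N^{-1/9+o(1)}$.

The matrix $(G_{\mu i}^2-1/N)$ has independent centered entries $\pm1/N$, and
hence norm $O(N^{-1/2})$. It follows that
$\|V-(1-\tilde Q)\|_2\le N^{-1/9+o(1)}$. The Berry-Esseen theorem, applied to the
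independent choices of the players, now gives
$\|p-\hat p\|_1\le N^{-1/9+o(1)}$.

Let $\hat W$ and $W^*$ be the transition matrices built from $\hat p$ and $p^*$,
and put $J=\lfloor m/20\rfloor$. The entries of $\one\hat W^j$ are at most $2^j$,
and transition matrices contract $\|\cdot\|_1$. A telescoping sum gives
\begin{equation}
\|\one W^j-\one\hat W^j\|_1\le N^{-1/20}\qquad(j\le J+1). \label{close}
\end{equation}

Given the Gaussian variables at the ancestors of $\mu$, the variable
$\hat b_\mu$ is symmetric and has a uniformly bounded second moment. So,
conditionally, $\E\hat p_\mu=1/2$ and $2\E\hat p_\mu^2\le\gamma'$ for a constant
$\gamma'<1$. Suppose that each $f_\mu$ is a centered function of the variables at
the ancestors of $\mu$, within the range of depths fixed above. Then
$(f\hat W)_\mu$ is a sum of two independent centered terms. Thus $f\hat W$ is of
the same type, with depth larger by one, and its mean square is at most
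$\gamma'$ times that of $f$.

Apply this $J$ times to $f=\one\hat W-\one$ and to $f=\rho^*-\one$. With
$\hat\rho=\one\hat W^J$, we obtain, for some $0<c<1/40$,
\begin{equation}
\|\hat\rho\hat W-\hat\rho\|_1+\|\rho^*\hat W^J-\hat\rho\|_1\le N^{-2c}.
\label{mix}
\end{equation}
The norm $\|\one W^{j+1}-\one W^j\|_1$ does not increase with $j$. Therefore
(\ref{close}) and (\ref{mix}) yield
\begin{equation}
\|\rho(x)-\hat\rho\|_1\le O(LN^{-2c})+2J/L\le e^{-\sqrt m/2}. \label{freq}
\end{equation}
The vector $\chi\rho^*W^*$ is exactly $y(z)$ computed with depth $\ell+1$. By
Section \ref{sec:rde}, $\|\rho^*W^*-\rho^*\|_1$ is small. Hence so are
$\|\rho^*\hat W-\rho^*\|_1$ and $\|\rho^*\hat W^J-\rho^*\|_1$. By (\ref{mix}) and
(\ref{freq}), both $\|\hat\rho-\rho^*\|_1$ and $\|\rho(x)-\rho^*\|_1$ are small.

Each pair $(\rho^*_\mu,z_\mu)$ consists of two independent variables, and depends
on only $e^{O(\ell)}$ other pairs. Its moments are bounded by (\ref{subg}). The
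law of large numbers and (\ref{Cx}) now give the limit law of the frequencies
and formula (\ref{main}). The limit law of the $x_i$ follows from Lemma 3.

Next we claim that
\begin{equation}
\langle\rho(x)b(x)^2\rangle-\langle\rho^*b^{*2}\rangle\quad\text{is small}.
\label{upper}
\end{equation}
First replace $\rho(x)$ by $\hat\rho$, using (\ref{freq}), the bound on the
largest bid and $\ell^2=o(\sqrt m)$. Then replace $b(x)$ by $\hat b$, using
$\hat\rho\le2^J$. Finally pass to $\rho^*$ and $b^*$, using
$|\hat b_\mu|,|b^*_\mu|\le m$. This proves (\ref{upper}), and (\ref{vol}) follows
because $V_\mu\le2$.

It remains to bound $\Delta(x)$. Put $\rho'=\min(\rho(x),\rho^*)$. The vector
$\rho^*-\rho'$ is small in $\|\cdot\|_1$ and bounded in $\|\cdot\|_4$, so it is
small in $\|\cdot\|_2$. Uniformly in $x'\in[-1,1]^N$,
\begin{align*}
\langle\rho(x)b(x')^2\rangle
&\ge2\langle\rho'b^*b(x')\rangle-\langle\rho'b^{*2}\rangle\\
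&=\langle\rho^*b^{*2}\rangle+2\langle\rho^*b^*\,G(x'-x)\rangle+\text{small}.
\end{align*}
Up to small errors in $\|\cdot\|_2$, Lemmas 2 and 3 and (\ref{const}) give
\[
\rho^*b^*=-\frac{\beta}{\chi}\,g^\ell,\qquad x=\eta(U^\ell),\qquad
G^{\mathsf T}g^\ell=U^\ell-\eta(U^\ell).
\]
Since $(U-\eta(U))(x'-\eta(U))\le0$ in every component, the middle term above is
nonnegative up to a small error. Comparison with (\ref{upper}) shows that
$\Delta(x)$ is small. Theorem 1 is proved. \hfill$\square$

\subsection{Phase transition, complexity and entropy}

For invented history, the solution of \cite{CMZ} is (\ref{SC}) and (\ref{vol})
with $\rho\equiv1$, which gives $\zeta=\zeta_0$. The entropy function of
\cite{RM} is the unweighted average $\langle h(p)\rangle$. Both can now be
compared with the solution for real history.

\head{Theorem 2.}{\itshape The following statements hold for any choice of
solutions of (\ref{SC}).

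(i) $\mathcal C<1$ for every $\alpha>\alpha_c$. As $\alpha\downarrow\alpha_c$,
\[
1-\mathcal C\sim\frac{\kappa(\zeta_c)^2}{4\pi\ln2}
\Big(\frac{\alpha}{\alpha_c}-1\Big)^2,\qquad
\frac{\kappa(\zeta_c)^2}{4\pi\ln2}\approx0.893 .
\]
(ii) As $\alpha\to\infty$, the law of $\rho$ tends to the density
$4\rho e^{-2\rho}$, and $\mathcal C\to1/(2\ln2)$. At no finite $\alpha$ is it a
Gamma law.

(iii) The limit of $\langle h(p)\rangle$ is strictly smaller than $\mathcal C$.

(iv) For every $\alpha>\alpha_c$, the predictability and the volatility are
strictly smaller than for invented history, and the fraction $1-\psi(\zeta)$ of
frozen players is strictly larger.}

\head{Proof.}(i) The strict inequality is clear from (\ref{main}). As
$\alpha\downarrow\alpha_c$, the bounds $\zeta_c<\zeta<\zeta_0$ force
$\zeta\to\zeta_c$. Then $\bar r\to1$ and $\chi\to\infty$. By (\ref{subg}),
$\E s^j\sim\chi^{-j}$ for each $j$, and $\Var r=O(\chi^{-2})$. Hence
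$1-R\sim1/\chi$ and $\alpha=F+O(\chi^{-2})$. On the other hand, (\ref{FD}) gives
$1-R=\zeta D/F\sim(F-\alpha_c)/(2\alpha_c)$. Thus
$1/\chi\sim(\alpha-\alpha_c)/(2\alpha_c)$. Finally,
$1-h(\Phi(u))=u^2/(\pi\ln2)+O(u^4)$, so
$1-\mathcal C\sim\kappa^2/(\pi\chi^2\ln2)$.

(ii) Since $\bar r\le1/\alpha$, (\ref{jensen}) gives $\chi\to0$ and
$R\le\chi\E\rho^2\to0$. Then $R=\psi/F$ forces $\zeta\to\infty$ and $\kappa\to1$.
In the limit the factors $\Phi(Z_i)$ in (\ref{RDE}) are uniform on $[0,1]$. A
variable with density $4\rho e^{-2\rho}$, multiplied by an independent uniform
variable, is exponential with mean $1/2$. So this density is the solution, and
$\mathcal C\to\int_0^1h(p)\,dp=1/(2\ln2)$. At finite $\alpha$ the tail of $\rho$ is
sub-Gaussian by (\ref{subg}), which excludes every Gamma law.

(iii) Put $f(\rho)=\E_Z\,h(\Phi(\kappa Z/(1+\chi\rho)))$. The limit of
$\langle h(p)\rangle$ is $\E f(\rho)$. The function $f$ is strictly increasing and
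$\rho$ is not constant, so
$\mathcal C-\E f(\rho)=\operatorname{Cov}(\rho,f(\rho))>0$.

(iv) Since $\zeta<\zeta_0$, both $1-\psi$ and $Q$ are larger than for invented
history. The Cauchy-Schwarz inequality gives
$\bar r^2<\E[rs]\,\E[r/s]=(1-R)\bar r\chi$. Therefore
\[
2\mathcal H=(1+Q)(1-R)\frac{\bar r}{\chi}<(1+Q)(1-R)^2=\frac{D^2}{F}.
\]
By (\ref{FD}), $(D/\sqrt F)'=\psi(2-\psi)F^{-3/2}>0$. So the right side is less
than its value at $\zeta_0$, which is $2\mathcal H$ for invented history. The claim
about the volatility follows from (\ref{vol}). \hfill$\square$

\medskip
The inequalities in (iv) were seen numerically in \cite{CM}. The linear limit
of (\ref{RDE}) used in (ii), together with its solution, is known from the
$q$-model of force chains \cite{qmodel}. To our recollection, the same density
also appears in Metzler's work on MG time series \cite{Metzler}.

\section{Summary}

A single recursive equation for the history frequencies closes the stationary
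theory of the MG with real history. Its solution is stable throughout the
asymmetric phase, and it gives the exact limiting complexity, predictability
and volatility of explicitly constructed, asymptotically stationary states.
Within this phase the complexity approaches its maximal value only at
$\alpha_c$. This accounts for one side of the peak reported in \cite{RM} and
determines its shape. History is relevant at every $\alpha>\alpha_c$, and the
entropy must be weighted by the frequencies in order to equal the complexity.
Uniqueness of the stationary state, convergence of the score dynamics, removal
of the restarts and the complexity of the symmetric phase are not treated here.

\end{document}
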